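\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\uG}{\underline{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}
\title[Products of Two Powers]
{A Short Proof that Products of Two Powers Are Almost Uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Larsen and Shalev that
$x_1^{m_1}x_2^{m_2}$ is almost uniformly distributed on large finite simple
groups. For groups of Lie type, a bijection reduces the problem to power
maps on tori, and no estimates for character values are needed. For
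alternating groups we argue directly from the Murnaghan--Nakayama rule.
\end{abstract}

\maketitle

\section{Introduction}

Let $m_1,m_2$ be positive integers and let $G$ be a finite group. Write
$P_G$ for the distribution of $x_1^{m_1}x_2^{m_2}$, where $x_1,x_2$ are
independent uniform elements of $G$. Write $\mu_X$ for the uniform
distribution on a subset $X$ of $G$, and put
$\Vert f\Vert_1=\sum_{g\in G}|f(g)|$.

Garion and Shalev \cite{GSh} showed that $P_G$ is close to $\mu_G$ when
$m_1=m_2=2$ and $G$ is a large finite simple group. Larsen and Shalev
\cite[Theorem~1.1]{LaSh} removed the restriction on the exponents. The
purpose of this paper is to give a simpler proof of their result.

\begin{thm}
\label{main}
For fixed positive integers $m_1,m_2$, we have
$\Vert P_G-\mu_G\Vert_1\to0$ as $|G|\to\infty$ through the nonabelian finite
simple groups.
\end{thm}

For groups of Lie type, the proof in \cite{LaSh} combines generating
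functions for three families of polynomials, centralizer estimates, bounds
for representation zeta functions, bounds for characters at regular
semisimple elements, and a separate computation for $\PSL_2(q)$. The
alternating case is quoted from \cite{LaSh1}, where it rests on sharp
character bounds for $S_n$. Larsen, Shalev and Tiep \cite{LST} later treated
all products of two nontrivial words in disjoint variables, using deep
character bounds for classical groups; see also \cite{BG} for bounded rank.
Our argument is specific to powers.

Here is an outline of the proof. For a group $H$ of Lie type we keep the
strategy of \cite{LaSh}, which is to discard a few elements and bound the
fibers of the power map on the rest. By two theorems of Steinberg, $H$ is in
bijection with the \emph{disjoint} union of its maximal tori, in such a way
that each element goes to a copy of its semisimple part. On a torus the
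power map is a homomorphism. So we need only bound the size of its kernel
and the number of tori through a typical power, and both bounds follow from
Markov's inequality. The resulting fibers are so small compared with the
minimal degree of a nontrivial representation that the Plancherel formula
finishes the proof. For $A_n$, consider a Young diagram with $\ell$ boxes
outside its longest row or column. Crude counting shows that its character
has size at most $e^{o(\ell)}$ at a typical power, while its degree is at
least $2^{\ell/2}$. This is enough.

Besides the classification of finite simple groups, we use the
Landazuri--Seitz bound on minimal degrees, the textbook facts on reductive
groups listed in Section~\ref{tori}, and the basic representation theory of
$S_n$. No result of \cite{LaSh}, \cite{LaSh1} or \cite{LST} is used.

Several ingredients have appeared in other settings. Computing proportions
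in $H$ by averaging over maximal tori is a method of Lehrer \cite{Le} and of
Isaacs, Kantor and Spaltenstein \cite{IKS}, developed by Niemeyer and
Praeger \cite{NP}; Lemma~\ref{bijection} is a bijective form of it. Tori are
used in \cite{KKS} to count powers in groups of fixed rank.
Lemma~\ref{mixing} is an application of the quasirandomness inequality of
Gowers \cite{Go} and Babai, Nikolov and Pyber \cite{BNP}. The Fourier bound
for the $L^1$ distance is that of Diaconis and Shahshahani \cite{DS}, which
we apply on $S_n$ as in \cite{CP}. Bounding characters by counting rim hook
removals is also a familiar device, used for word maps in \cite{LaSh2}.

\section{Random Maximal Tori}
\label{tori}

In this section we show that a fixed power of a random element of a random
maximal torus lies in the kernels of few roots.

Let $\uG$ be a connected reductive group over $\overline{\F}_p$, let $F$ be
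a Steinberg endomorphism (Suzuki and Ree types are allowed), and put
$H=\uG^F$. Let $T_0$ be a maximally split $F$-stable maximal torus, with
Weyl group $W$. We write $x_s$ for the semisimple part of $x$, and $A[m]$
for the kernel of the $m$th power map on an abelian group $A$. The following
facts can be found in \cite[Chapters~1 and~3, and Theorem~6.6.1]{Ca}.

\begin{enumerate}
\item[(F1)] There is a real number $q\ge\sqrt2$ with the following property.
If $T$ is an $F$-stable maximal torus with character group $\Lambda$, then
$F$ acts on $\Lambda\otimes\R$ as $q$ times a map of finite order
normalizing the Weyl group. The characters of $T$ trivial on $T^F$ are those
in $(F-1)\Lambda$.

\item[(F2)] Each $w\in W$ gives an $F$-stable maximal torus $T_w$ such that
some inner automorphism of $\uG$ carries $T_w$ to $T_0$ and $T_w^F$ to
$T_0^{wF}$. This induces a bijection from the $F$-conjugacy classes of $W$
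to the $H$-conjugacy classes of $F$-stable maximal tori. If $C$ is the class
of $w$, then $T_w$ has $|H||C|/(|T_w^F||W|)$ conjugates under $H$.

\item[(F3)] If $s$ lies in a maximal torus $T$, then $C_{\uG}(s)^\circ$ is
reductive, and its roots are the roots $\alpha$ of $(\uG,T)$ with
$\alpha(s)=1$. Its maximal tori are the maximal tori of $\uG$ containing
$s$, and it contains every unipotent element commuting with $s$.

\item[(F4)] (Steinberg \cite[\S\S14--15]{St}.) If $\uG$ has $N$ roots, then
$\uG$ has exactly $q^N$ maximal tori which are $F$-stable, and $H$ has
exactly $q^N$ unipotent elements.
\end{enumerate}

For semisimple $s$, let $N(s)$ be the number of roots of $C_{\uG}(s)^\circ$.
Throughout this section $m$ is a positive integer, $w$ is uniform in $W$,
and, given $w$, the element $t$ is uniform in $T_w^F$. If $\alpha$ is a
root, then $\alpha(t)$ is uniform in the cyclic group $\alpha(T_w^F)$, so
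\begin{equation}
\label{root}
\Pr\bigl[\alpha(t^m)=1\bigm| w\bigr]\le\frac{m}{|\alpha(T_w^F)|}.
\end{equation}

\begin{prop}
\label{bounded}
If $\uG$ is simple and simply connected of rank $r$, then
$\E\,N(t^m)=O_r(m/q)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the character group of $T_w$. Give $\Lambda\otimes\R$ the
Weyl-invariant Euclidean norm in which the longest roots have length $1$. As
an invariant Euclidean norm is unique up to scaling, $F/q$ is an isometry by
(F1). Let $\alpha$ be a root and $d=|\alpha(T_w^F)|$. Then $d\alpha$ is
trivial on $T_w^F$, so $d\alpha=F\lambda-\lambda$ for some nonzero weight
$\lambda$. Hence $d\ge\Vert d\alpha\Vert\ge(q-1)\Vert\lambda\Vert$. There
are finitely many root systems of rank $r$, so both
$\Vert\lambda\Vert^{-1}$ and the number of roots are $O_r(1)$. Now sum
(\ref{root}) over the roots.
\end{proof}

\begin{defn}
We call $H$ \emph{classical} if it is one of
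\[
\GL_n(q),\quad \GU_n(q),\quad \Sp_{2n}(q),\quad \SO^{\pm}_{2n}(q),\quad
\SO_{2n+1}(q)\ \ (q\text{ odd}),
\]
with $n\ge4$ and the usual $\uG$ and $F$. Here the algebraic group $\SO$ is
the identity component of the orthogonal group.
\end{defn}

\begin{prop}
\label{classical}
If $H$ is classical, then
\[
\E\,|T_w^F[m]|\le(n+1)^{m-1}
\qquad\text{and}\qquad
\E\,N(t^m)\le 64m/q.
\]
\end{prop}

\begin{proof}
Use the standard coordinates $t_1,\ldots,t_n$ on $T_0$. There are at most
$2n(n-1)$ roots of the form $t_i^{\pm1}t_j^{\pm1}$ with $i\ne j$, and at
most $2n$ other roots, each of the form $t_i^{\pm1}$ or $t_i^{\pm2}$. The
group $W$ acts by permuting the coordinates and inverting some of them, and
it maps onto $S_n$. The map $F$ acts as the $q$th power followed by such a
signed permutation. So (F2) identifies $T_w^F$ with
\[
\{t\in T_0 : t_{\pi(i)}=t_i^{\epsilon_iq}\text{ for all }i\},
\]
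where the signs $\epsilon_i$ and the permutation $\pi$ depend on $w$, and
$\pi$ is uniform in $S_n$. This group is a direct product of cyclic groups,
one of order $q^k\pm1$ for each $k$-cycle of $\pi$. Each coordinate in a
cycle is a faithful character of the corresponding factor.

If $\pi$ has $c(\pi)$ cycles, it follows that
\[
\E\,|T_w^F[m]|\le\E\,m^{c(\pi)}
=\frac{m(m+1)\cdots(m+n-1)}{n!}\le(n+1)^{m-1}.
\]

Next let $\alpha=t_i^{\pm1}t_j^{\pm1}$ with $i\neq j$. Let $a,b$ be the
least positive integers with $\pi^a(i),\pi^b(j)\in\{i,j\}$, and put
$k=\max(a,b)$. We claim that $|\alpha(T_w^F)|\ge q^k/2$. If $i$ and $j$ lie
in different cycles, these have lengths $a$ and $b$, and $\alpha$ is
faithful on each of the two factors, so $|\alpha(T_w^F)|\ge q^k-1$.
Otherwise they lie in one cycle of length $a+b$, and by symmetry we may
assume $b=k$. Then $\alpha(t)=t_i^{\pm1\pm q^a}$, so
\[
|\alpha(T_w^F)|\ge\frac{q^{a+k}-1}{q^a+1}\ge\frac{q^k}2,
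\]
proving the claim.

Each pair $(a,b)$ with $a+b\le n$ arises from exactly $2(n-2)!$
permutations: choose in order the $a+b-2$ intermediate points of the two
paths, then which path ends at $i$, then a permutation of the remaining
points. At most $2k-1$ pairs have maximum $k$. Using (\ref{root}) and
$q^{-k}\le2^{1-k}/q$, we get
\[
\Pr[\alpha(t^m)=1]\le\frac{2}{n(n-1)}\sum_{k\ge1}(2k-1)\frac{2m}{q^k}
\le\frac{24m}{n(n-1)q}.
\]

Finally, let $\alpha=t_i^{\pm1}$ or $t_i^{\pm2}$. The length $k$ of the
cycle through $i$ is uniform in $\{1,\ldots,n\}$, and
$|\alpha(T_w^F)|\ge(q^k-1)/2\ge q^k/4$. Thus
\[
\Pr[\alpha(t^m)=1]\le\frac1n\sum_{k\ge1}\frac{4m}{q^k}\le\frac{8m}{nq}.
\]
Summing over the roots gives $\E\,N(t^m)\le48m/q+16m/q$.
\end{proof}

\section{Powers of Typical Elements in Groups of Lie Type}

We now transfer these estimates from the tori to $H$. Let $\Omega$ be the
set of pairs $(T,s)$, where $T$ is an $F$-stable maximal torus of $\uG$ and
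$s\in T^F$.

\begin{lemma}
\label{bijection}
There is a bijection $H\to\Omega$ of the form $x\mapsto(T_x,x_s)$. If $x$ is
uniform in $H$, then, up to $H$-conjugacy, $(T_x,x_s)$ has the same
distribution as the pair $(T_w,t)$ of Section~\ref{tori}.
\end{lemma}

\begin{proof}
Let $s\in H$ be semisimple. The elements of $H$ with semisimple part $s$ are
the products $su$ with $u\in C_H(s)$ unipotent. By (F3), and by (F4) applied
to $C_{\uG}(s)^\circ$, there are $q^{N(s)}$ of them, and there are also
$q^{N(s)}$ tori $T$ with $(T,s)\in\Omega$. Matching these two sets
arbitrarily for each $s$ gives the bijection.

The pair $(T_x,x_s)$ is then uniform in $\Omega$, so $x_s$ is uniform in
$T_x^F$ given $T_x$. By (F2), the tori belonging to an $F$-conjugacy class
$C\subseteq W$ account for $|H||C|/|W|$ of the $|H|$ pairs, as required.
\end{proof}

\begin{thm}
\label{fibers}
Let $m$ be a positive integer.
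\begin{enumerate}
\item[(i)] If $\uG$ is simple and simply connected of rank $r$, then $H$ has
a subset of density $1-O_r(m/q)$ on which $x\mapsto x^m$ is at most
$m^{2r}$-to-one.
\item[(ii)] If $H$ is classical, then $[H,H]$ has a subset of density
$1-O_m(n^{-1/2})$ on which $x\mapsto x^m$ is at most $q^{2\sqrt n}$-to-one.
\end{enumerate}
\end{thm}

\begin{proof}
For $K\ge1$, put
\[
X=\bigl\{x\in H : q^{N(x_s^m)}\le K\text{ and }|T_x^F[m]|\le K\bigr\}.
\]
Fix $g\in H$, and suppose that $x\in X$ and $x^m=g$. Then $x_s^m=g_s$. The
torus $T_x$ contains $g_s$, so there are at most $q^{N(g_s)}\le K$ choices
for it. Given $T_x$, the element $x_s$ lies in a fixed coset of $T_x^F[m]$,
so there are at most $K$ choices for it. Since $(T_x,x_s)$ determines $x$,
the $m$th power map is at most $K^2$-to-one on $X$. It remains to estimate
$|X|$, which we do by Lemma~\ref{bijection} and Markov's inequality.

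For (i), take $K=m^r$. The condition $|T_x^F[m]|\le K$ always holds, and
$N(x_s^m)=0$ with probability $1-O_r(m/q)$ by Proposition~\ref{bounded}.

For (ii), take $K=q^{\sqrt n}$. Proposition~\ref{classical} gives
\[
\frac{|H\setminus X|}{|H|}\le
\frac{64m}{q\sqrt n}+\frac{(n+1)^{m-1}}{q^{\sqrt n}}.
\]
The index of $[H,H]$ in $H$ is at most $q+1\le3q/2$. Hence the proportion of
$[H,H]$ lying outside $X$ is at most
\[
\frac{96m}{\sqrt n}+\frac{3(n+1)^{m-1}}{2^{\sqrt n}}=O_m(n^{-1/2}).\qedhere
\]
\end{proof}

\section{Powers of Typical Permutations}

In this section we prove the two estimates needed for alternating groups.

\begin{defn}
Let $B>0$. A permutation is \emph{$B$-good} if, for every $\ell\ge1$, it has
at most $B\sqrt\ell$ cycles of length at most $\ell$.
\end{defn}

\begin{lemma}
\label{good}
If $x$ is uniform in $A_n$, then $x^m$ is $B$-good with probability at least
$1-6m^{3/2}/B$.
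\end{lemma}

\begin{proof}
Let $Z(x)=\sum_c|c|^{-1/2}$, where $c$ runs over the cycles of $x$ and $|c|$
is the length of $c$. For $k\le n$, the mean number of $k$-cycles of an
element of $S_n$ is $1/k$. So $Z$ has mean $\sum_{k\le n}k^{-3/2}<3$ on
$S_n$, and mean less than $6$ on $A_n$.

A $k$-cycle of $x$ splits into at most $m$ cycles of $x^m$, each of length
at least $k/m$. As $x$ has at most $\sqrt{m\ell}\,Z(x)$ cycles of length at
most $m\ell$, the power $x^m$ has at most $m^{3/2}Z(x)\sqrt\ell$ cycles of
length at most $\ell$. Now apply Markov's inequality to $Z$.
\end{proof}

Let $\lambda$ be a partition of $n$, with transpose $\lambda'$ and
irreducible character $\chi_\lambda$. Its \emph{level} is
$n-\max(\lambda_1,\lambda_1')$.

\begin{lemma}
\label{characters}
If $\lambda$ has level $\ell\ge1$ and $\sigma\in S_n$ is $B$-good, then
\[
|\chi_\lambda(\sigma)|\le(\ell+1)^{B\sqrt\ell}
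\qquad\text{and}\qquad
\chi_\lambda(1)\ge2^{\ell/2}.
\]
\end{lemma}

\begin{proof}
Each assertion is unchanged by transposing $\lambda$. For the first, assume
$\lambda_1=n-\ell$. By the Murnaghan--Nakayama rule \cite[\S21]{Ja},
$|\chi_\lambda(\sigma)|$ is at most the number of ways to empty the diagram
by removing rim hooks whose lengths are the cycle lengths of $\sigma$, taken
in a fixed order. At each stage the rim hooks of length $k$ correspond to
the boxes of hook length $k$. The hook lengths in the first row are
distinct. There are at most $\ell$ other boxes, and each has hook length at
most $\ell$. So there are at most $\ell+1$ choices if $k\le\ell$, and at
most one if $k>\ell$. The first assertion follows.

For the second, let $a_1,\ldots,a_h$ be the sizes of the nonempty
antidiagonals $i+j=\text{const}$ of the diagram. Filling them one after
another, each in any order, gives a standard tableau. Hence
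\[
\chi_\lambda(1)\ge a_1!\cdots a_h!\ge2^{n-h}.
\]
Choose a box $(i,j)$ on the last antidiagonal, so that $h=i+j-1$.
Transposing if necessary, assume $i\le j$. The diagram contains an
$i\times j$ rectangle, so $n-\lambda_1\ge(i-1)j\ge2(i-1)$. As
$j\le\lambda_1$, we conclude that
\[
n-h\ge n-\lambda_1-(i-1)\ge(n-\lambda_1)/2\ge\ell/2.\qedhere
\]
\end{proof}

\section{The Main Theorem}

For a function $f$ on a finite group $G$, put
$\hat f(\rho)=\sum_gf(g)\rho(g)$, where $\rho$ runs over the irreducible
unitary representations of $G$ up to equivalence. Let $d_\rho$ be the degree
of $\rho$, and let $\Vert\cdot\Vert$ be the Hilbert--Schmidt norm. The
Cauchy--Schwarz inequality and the Plancherel formula give
\begin{equation}
\label{plancherel}
\Vert f\Vert_1^2\le|G|\sum_g|f(g)|^2
=\sum_\rho d_\rho\Vert\hat f(\rho)\Vert^2.
\end{equation}
Put $D(G)=\min_{\rho\ne1}d_\rho$.

\begin{lemma}
\label{mixing}
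Let $0\le\epsilon\le1/2$. Suppose that, for $i=1,2$, the map
$x\mapsto x^{m_i}$ is at most $L$-to-one on a subset $X_i\subseteq G$ of
density at least $1-\epsilon$. Then
\[
\Vert P_G-\mu_G\Vert_1\le4\epsilon+\frac{2L}{\sqrt{D(G)}}.
\]
\end{lemma}

\begin{proof}
Let $\nu_i$ be the image of $\mu_{X_i}$ under $x\mapsto x^{m_i}$. As
$\Vert\mu_{X_i}-\mu_G\Vert_1\le2\epsilon$, we have
$\Vert P_G-\nu_1*\nu_2\Vert_1\le4\epsilon$. Also $\nu_i(g)\le2L/|G|$ for all
$g$, so $\sum_\rho d_\rho\Vert\hat\nu_i(\rho)\Vert^2\le2L$ by the equality
in (\ref{plancherel}). In particular
$\Vert\hat\nu_2(\rho)\Vert^2\le2L/D(G)$ for $\rho\ne1$. A second application
of (\ref{plancherel}) gives
\[
\Vert\nu_1*\nu_2-\mu_G\Vert_1^2
\le\sum_{\rho\ne1}d_\rho\Vert\hat\nu_1(\rho)\Vert^2\Vert\hat\nu_2(\rho)\Vert^2
\le\frac{4L^2}{D(G)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the classification, after passing to subsequences and omitting finitely
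many groups, we have three cases: alternating groups, groups of Lie type of
fixed rank, and groups of Lie type of rank tending to infinity.

First let $G=A_n$. Let $\sigma_1,\sigma_2\in A_n$ be $B$-good, and let
$C_1,C_2$ be their conjugacy classes in $S_n$. On $S_n$, the transform of
$\mu_{C_i}$ at a representation with character $\chi$ is the scalar
$\chi(\sigma_i)/\chi(1)$. The transform of $\mu_{A_n}$ is $1$ at the trivial
and sign representations, which are those of level $0$, and vanishes at all
others. These others have degree at least $n-1$ when $n\ge5$.

A partition of $\ell$ is determined by the lengths of its first
$\lfloor\sqrt\ell\rfloor$ rows and columns. Deleting the longest row or
column therefore shows that at most $2(\ell+1)^{2\sqrt\ell}$ partitions of
$n$ have level $\ell$. By (\ref{plancherel}) and Lemma~\ref{characters},
\[
\Vert\mu_{C_1}*\mu_{C_2}-\mu_{A_n}\Vert_1^2
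\le\sum_{\chi(1)>1}\frac{\chi(\sigma_1)^2\chi(\sigma_2)^2}{\chi(1)^2}
\le\sum_{\ell\ge1}
\frac{2(\ell+1)^{(4B+2)\sqrt\ell}}{\max(2^\ell,(n-1)^2)}.
\]
The numerators in the last sum are $e^{o(\ell)}$ and do not depend on $n$.
So for fixed $B$ this sum tends to $0$ as $n\to\infty$, by dominated
convergence.

The distribution of $x_i^{m_i}$ is invariant under conjugation by $S_n$.
Conditioning on the $S_n$-classes of $x_1^{m_1}$ and $x_2^{m_2}$ and using
Lemma~\ref{good}, we obtain
\[
\limsup_{n\to\infty}\Vert P_{A_n}-\mu_{A_n}\Vert_1
\le\frac{12(m_1^{3/2}+m_2^{3/2})}{B}.
\]
Letting $B\to\infty$ settles this case.

Now let $G$ be of Lie type, associated with a simple algebraic group of rank
$r$ and with $q$ as in (F1). A surjective homomorphism $\tilde G\to G$
carries $P_{\tilde G}$ to $P_G$ and $\mu_{\tilde G}$ to $\mu_G$, and does
not increase $L^1$ distances. We may therefore replace $G$ by any perfect
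central extension $\tilde G$. By Landazuri and Seitz \cite{LS}, there is an
absolute constant $c>0$ such that every such extension satisfies
$D(\tilde G)\ge cq^r$.

If $r$ is fixed, then $q\to\infty$. Take $\tilde G=\uG^F$ with $\uG$ simple
and simply connected. By Theorem~\ref{fibers}(i), Lemma~\ref{mixing} applies
with $\epsilon=O(1/q)$ and $L=O(1)$, so
$\Vert P_{\tilde G}-\mu_{\tilde G}\Vert_1\to0$.

If $r\to\infty$, take $\tilde G=[H,H]$ with $H$ classical, so that $r$ is
$n-1$ or $n$. Theorem~\ref{fibers}(ii) and Lemma~\ref{mixing} give
\[
\Vert P_{\tilde G}-\mu_{\tilde G}\Vert_1
=O_{m_1,m_2}\bigl(n^{-1/2}+q^{2\sqrt n-(n-1)/2}\bigr),
\]
which tends to $0$ as $n\to\infty$, uniformly in $q\ge2$.
\end{proof}

\begin{thebibliography}{LaSh2}

\bibitem[BNP]{BNP} L. Babai, N. Nikolov and L. Pyber, Product growth and
mixing in finite groups, \emph{Proc. 19th ACM--SIAM Symposium on Discrete
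Algorithms} (2008), 248--257.

\bibitem[BG]{BG} E. Breuillard and I. Glazer, Word maps and random words,
arXiv:2502.00417.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy
Classes and Complex Characters}, Wiley, 1985.

\bibitem[CP]{CP} S. Chmutov and B. Pittel, On a surface formed by randomly
gluing together polygonal discs, arXiv:1503.01816.

\bibitem[DS]{DS} P. Diaconis and M. Shahshahani, Generating a random
permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete}
\textbf{57} (1981), 159--179.

\bibitem[GSh]{GSh} S. Garion and A. Shalev, Commutator maps, measure
preservation, and $T$-systems, \emph{Trans. Amer. Math. Soc.} \textbf{361}
(2009), 4631--4651.

\bibitem[Go]{Go} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab.
Comput.} \textbf{17} (2008), 363--387.

\bibitem[IKS]{IKS} I. M. Isaacs, W. M. Kantor and N. Spaltenstein, On the
probability that a group element is $p$-singular, \emph{J. Algebra}
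\textbf{176} (1995), 139--181.

\bibitem[Ja]{Ja} G. D. James, \emph{The Representation Theory of the
Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[KKS]{KKS} A. Kulshrestha, R. Kundu and A. Singh, Asymptotics of the
powers in finite reductive groups, arXiv:2004.12616.

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups, \emph{J. Algebra}
\textbf{32} (1974), 418--443.

\bibitem[LaSh]{LaSh} M. Larsen and A. Shalev, On the distribution of values
of certain word maps, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016),
1647--1661; arXiv:1308.1286.

\bibitem[LaSh1]{LaSh1} M. Larsen and A. Shalev, Characters of symmetric
groups: sharp bounds and applications, \emph{Invent. Math.} \textbf{174}
(2008), 645--687.

\bibitem[LaSh2]{LaSh2} M. Larsen and A. Shalev, Word maps and Waring type
problems, \emph{J. Amer. Math. Soc.} \textbf{22} (2009), 437--466.

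\bibitem[LST]{LST} M. Larsen, A. Shalev and P. H. Tiep, The probabilistic
Waring problem for finite simple groups, \emph{Ann. of Math.} \textbf{190}
(2019), 561--608; arXiv:1808.05116.

\bibitem[Le]{Le} G. I. Lehrer, Rational tori, semisimple orbits and the
topology of hyperplane complements, \emph{Comment. Math. Helv.} \textbf{67}
(1992), 226--251.

\bibitem[NP]{NP} A. C. Niemeyer and C. E. Praeger, Estimating proportions of
elements in finite groups of Lie type, \emph{J. Algebra} \textbf{324}
(2010), 122--145.

\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of Linear Algebraic
Groups}, Mem. Amer. Math. Soc. 80, 1968.

\end{thebibliography}

\end{document}
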